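\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}^N}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\mc}{\mathcal}
\newcommand{\fpl}{(-\Delta)^s_p}
\newcommand{\ld}{\langle}
\newcommand{\rd}{\rangle}

\begin{document}
\title{Optimal $L^\infty$ estimates for a class of doubly nonlocal problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that weak solutions of the fractional $p$-Laplace equation with a critical Choquard term and a critical local perturbation are bounded and of class $C^s$, for all $1<p<N/s$ and all Riesz exponents $0<\mu<N$. We give an explicit $L^\infty$ estimate, valid up to the ground state level, and show that it is optimal. The estimate is new also for $p=2$. We show further that the growth conditions cannot be relaxed by any factor tending to infinity. Singular nonlinearities and Sobolev versus H\"older minimizers are treated in the same range.

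\medskip
\noindent\textbf{Key words}: Choquard equation, fractional $p$-Laplacian, critical growth, optimal uniform bound, singular nonlinearity, local minimizers.

\medskip
\noindent\textit{2020 Mathematics Subject Classification: 35B45, 35R11, 35B65, 35B33.}
\end{abstract}

\section{Introduction}
This article is concerned with the problem
\[
(P)\quad\left\{
\begin{aligned}
\fpl u&=g(x,u)+\left(\int_\Om\frac{F(y,u(y))}{|x-y|^\mu}\,dy\right)f(x,u)&&\text{in }\Om,\\
u&=0&&\text{in }\R\setminus\Om,
\end{aligned}\right.
\]
where $\Om\subset\R$ is a bounded open set, $N\ge2$, $s\in(0,1)$, $1<p<N/s$ and $0<\mu<N$. The functions $f,g$ are Carath\'eodory, $F(x,t)=\int_0^tf(x,\xi)\,d\xi$, and
\[
\fpl u(x)=2\,\mathrm{P.V.}\int_{\R}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
\]
The critical exponents for the local and the nonlocal term are, respectively,
\[
p^*=\frac{Np}{N-sp}\qquad\text{and}\qquad r=\frac{2N-\mu}{2N}\,p^* .
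\]

At critical growth the usual bootstrap gains no integrability. For local equations this difficulty was overcome by Brezis and Kato \cite{BK}, and Moroz and Van Schaftingen \cite{MVS} extended their argument to the Choquard equation. Building on \cite{MVS} and on the boundary regularity of Ros-Oton and Serra \cite{RS}, Giacomoni, Goel and Sreenadh \cite{GGS} treated $(P)$ for $p=2$. Their main theorem states that weak solutions belong to $L^\infty(\R)\cap C^s(\R)$ for every $\mu<N$, and includes an explicit $L^\infty$ bound. They also considered mildly singular perturbations and local minimizers. For the equation in $\R$ see Cingolani, Gallo and Tanaka \cite{CGT}. Strongly singular perturbations were studied in \cite{GGS2}, with $p=2$ and $\mu\le4s$.

The method of \cite{MVS,GGS} uses the linearity of the operator. For $p\neq2$, Biswas and Tiwari \cite{BT} proved boundedness for $(P)$ under the restriction $\mu<2sp$, which says that $r>p$. The corresponding restriction $\mu<2p$ appears in the work of Ambrosio \cite{A} on the $p$-Laplacian, and in that of Giacomoni, Nidhi and Sreenadh \cite{GNS} on mixed operators. Recently Le \cite{Le} studied asymptotics and symmetry for the critical quasilinear Hartree equation beyond $\mu=2p$, and we claim no novelty for boundedness in that local model. To our knowledge, boundedness for $(P)$ with $p\ne2$ and $\mu\ge2sp$ was open, and the optimal form of the $L^\infty$ bound was not known for any $p$.

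We settle both questions. The first part of the article proves boundedness in the whole range of parameters, with an estimate which implies
\begin{equation}\label{simple}
|u|_\infty\le C\,R\,(1+|u|_{p^*})^{\frac{2(N-\mu)}{\mu}} .
\end{equation}
Here $R$ is a level above which $u$ carries less energy than a ground state of the limit problem. The second part shows that the estimate, the energy threshold and the growth conditions are optimal. The optimality of the threshold is proved for $r>1$, which always holds if $p\ge 2N/(N+2s)$. No other result needs this condition. Our examples also show that the explicit bound in \cite{GGS} requires a correction when $\mu$ is small (Remark \ref{remGGS}).

As an application we prove that Sobolev and weighted H\"older local minimizers coincide for all $p$ and $\mu$. Results of this type go back to Brezis and Nirenberg \cite{BN}. For $(P)$ they were known when $p=2$ \cite{GGS}, and when $p\ge2$ and $\mu<2sp$ \cite{BT}.

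\section{Functional framework and main results}
We write $|\cdot|_q$ for the $L^q$ norm, and extend functions on $\Om$ by zero. Set
\[
\ld u,\phi\rd=\iint_{\mathbb R^{2N}}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\phi(x)-\phi(y))}{|x-y|^{N+sp}}\,dxdy,\qquad \|u\|^p=\ld u,u\rd .
\]
Let $D^{s,p}\subset L^{p^*}(\R)$ be the completion of $C_c^\infty(\R)$ for $\|\cdot\|$, and let $X_0$ be the closure of $C_c^\infty(\Om)$ in it. If $\Om$ is Lipschitz, $X_0$ consists of the functions of $W^{s,p}(\R)$ which vanish outside $\Om$. We denote by $S$ the best constant in $S|u|_{p^*}^p\le\|u\|^p$. Put
\[
\K[h](x)=\int_{\R}\frac{h(y)}{|x-y|^\mu}\,dy,\qquad D(w)=\int_{\R}\K[|w|^r]\,|w|^r\,dx,\qquad \kappa=p^*-r=\frac{\mu p^*}{2N},
\]
and let $C_\mu$ be the best constant in $D(w)\le C_\mu|w|_{p^*}^{2r}$. We shall often use the relations
\[
p<p^*<2r,\qquad p^*-p=\frac{sp}{N}\,p^*,\qquad r-\kappa=\frac{N-\mu}{N}\,p^* .
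\]
With $d(x)=\operatorname{dist}(x,\R\setminus\Om)$, the spaces $C^0_d(\overline\Om)$ and $C^{0,\alpha}_d(\overline\Om)$ consist of the functions $u$ for which $u/d^s$ extends to an element of $C^0(\overline\Om)$, respectively $C^{0,\alpha}(\overline\Om)$. They carry the norm of this extension.

We assume that there are $t_0,b_1,b_2>0$ and $a\ge0$ such that, for a.e.\ $x\in\Om$:
\begin{itemize}
\item[$(\mc F)$] $|F(x,t)|\le b_1\max\{t_0,|t|\}^r$ for all $t$, and $|tf(x,t)|\le b_2|t|^r$ for $|t|\ge t_0$. Moreover $f$ is bounded on $\Om\times[-t_0,t_0]$.
\item[$(\mc G)$] $t\,g(x,t)\le a|t|^{p^*}$ for $|t|\ge t_0$.
\end{itemize}
We put $b=b_1b_2$. Condition $(\mc G)$ is one-sided and says nothing for small $t$. For H\"older regularity we also use
\begin{itemize}
\item[$(\mc G')$] $|g(x,t)|\le C(1+|t|^{p^*-1})$ for all $t$.
\end{itemize}

\begin{Definition}\label{def}
A function $u\in X_0$ is a weak solution of $(P)$ if $g(\cdot,u)$ and $\K[F(\cdot,u)]f(\cdot,u)$ belong to $L^1_{\rm loc}(\Om)$ and
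\begin{equation}\label{weak}
\ld u,\phi\rd=\int_\Om\big(g(x,u)+\K[F(\cdot,u)]f(x,u)\big)\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\Om).
\end{equation}
\end{Definition}

\begin{Theorem}\label{thm1}
Let $1<p<N/s$ and $0<\mu<N$, and assume $(\mc F)$ and $(\mc G)$. Then every weak solution $u$ of $(P)$ belongs to $L^\infty(\R)$. If in addition $(\mc G')$ holds and $\Om$ is a $C^{1,1}$ domain, then $u\in C^s(\R)\cap C^{0,\alpha}_d(\overline\Om)$ for some $\alpha\in(0,s)$.
\end{Theorem}

To state the estimate we need two thresholds. Let $\tau_*>0$ be defined by
\begin{equation}\label{tau}
a\,\tau_*^{\frac{sp}N}+b\,C_\mu\,\tau_*^{\frac{N-\mu+sp}N}=S .
\end{equation}
Next put
\begin{gather*}
\mc N(w)=a|w|_{p^*}^{p^*}+bD(w),\qquad \mc E(w)=\frac sN\|w\|^p+b\Big(\frac1{p^*}-\frac1{2r}\Big)D(w),\\
e_*=\inf\{\mc E(w):\ w\in D^{s,p}\setminus\{0\},\ \|w\|^p=\mc N(w)\}.
\end{gather*}
On this constraint $\|w\|$ is bounded away from zero, so $e_*>0$. Also $\mc E(w)=\frac1p\|w\|^p-\frac a{p^*}|w|^{p^*}_{p^*}-\frac b{2r}D(w)$ there. Thus $e_*$ is the ground state level of
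\begin{equation}\label{limit}
\fpl w=a|w|^{p^*-2}w+b\,\K[|w|^r]\,|w|^{r-2}w\qquad\text{in }\R .
\end{equation}

\begin{Theorem}\label{thm2}
Assume $(\mc F)$ and $(\mc G)$, let $u$ be a weak solution of $(P)$, and let $R\ge t_0$. Put
\[
T=\int_{\{|u|>R\}}|u|^{p^*}dx,\qquad M=\int_\Om\max\{t_0,|u|\}^{p^*}dx .
\]
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $T\le\tau$ for some $\tau\in(0,\tau_*)$;
\item[(b)] $\mc E\big((|u|-R)^+\big)\le e$ for some $e\in(0,e_*)$.
\end{itemize}
Then
\begin{equation}\label{main}
|u|_\infty\le C\,R\,\Big(1+\min\{1,T\}^{\frac{sp}N}M^{\frac{N-\mu}N}\Big)^{1/\kappa},
\end{equation}
where $C$ depends only on $N,s,p,\mu,a,b$ and on $\tau$, respectively $e$.
\end{Theorem}

Both conditions hold for all large $R$. Estimate \eqref{main} implies \eqref{simple}, with a constant depending also on $t_0^{p^*}|\Om|$. The next theorem shows that these results are sharp. In its first two parts $\Om$ is the unit ball $B$, and the nonlinearities are continuous, independent of $x$, and zero for $t\le0$.

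\begin{Theorem}\label{thm3}
Let $1<p<N/s$ and $0<\mu<N$.
\begin{itemize}
\item[(i)] There are $c,C,R_0>0$, depending only on $N,s,p,\mu$, with the following property. For all $R\ge R_0$ and $\tau\in(0,1]$ there exist $f$ with $0\le tf(t)\le |t|^r$ and a positive weak solution $u$ of $(P)$ in $B$, with $g=0$, such that
\[
|u|_{p^*}\le CR,\qquad \int_{\{u>R\}}u^{p^*}dx\le\tau,\qquad |u|_\infty\ge c\,R\,\Big(1+\tau^{\frac{sp}N}(R^{p^*})^{\frac{N-\mu}N}\Big)^{1/\kappa}.
\]
\item[(ii)] Let $\omega:(0,\infty)\to(0,\infty)$ tend to $\infty$ at infinity. There exist $f,g$ with $0\le tf(t)\le\omega(t)t^r$ and $0\le tg(t)\le\omega(t)t^{p^*}$ for $t>0$, and an unbounded positive $u\in X_0$, such that weakly in $B$
\[
\fpl u=\K[F(u)]f(u)=g(u).
\]
\item[(iii)] Let $r>1$, $a\ge0$, $b>0$, and let $\Om$ be any nonempty bounded open set. There are problems $(P)$ satisfying $(\mc F)$ and $(\mc G)$ with $t_0=1$ and these values of $a,b$, and weak solutions $u_n$ of them, such that
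\[
\mc E(u_n)\to e_*\qquad\text{and}\qquad|u_n|_\infty\to\infty.
\]
If $p=2$, then also $|u_n|_{p^*}^{p^*}\to\tau_*$.
\end{itemize}
\end{Theorem}

By (i), the right-hand side of \eqref{main} is attained up to a constant factor. By (ii), neither growth condition can be relaxed. By (iii) with $R=1$, Theorem \ref{thm2} fails for every $e>e_*$ and, when $p=2$, for every $\tau>\tau_*$.

\begin{Remark}\label{remGGS}
Let $p=2$. The bound displayed in \cite[Theorem 2.2]{GGS} (we refer to the 2019 arXiv version) would give $|u|_\infty=O(R^\beta)$, with $\beta$ depending only on $N$ and $s$, whenever $|u|_{p^*}\le CR$ and $T^{2s/N}\le\delta/R$ with $\delta$ small. Part (i) with $\tau=(\delta/R)^{N/2s}$ gives such solutions with
\[
|u|_\infty\ge c'R^{\frac{N-\mu+2s}{\mu}} .
\]
So for small $\mu$ that bound cannot hold with a constant which is uniform in $f$. The step which fails is the estimate of $|\K[F(u)]|_\infty$ by $C|u|_{p^*}$. The qualitative assertion of \cite{GGS} is correct and is contained in Theorem \ref{thm1}.
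\end{Remark}

For singular problems we use a class of solutions modelled on \cite{GGS2}, which allows infinite energy.

\begin{Theorem}\label{thm4}
Assume $(\mc F)$, and let $g:\Om\times(0,\infty)\to\mathbb R$ satisfy $(\mc G)$ for $t\ge t_0$; for instance, $g(x,t)=t^{-\gamma}$ with any $\gamma>0$. Let $u\in W^{s,p}_{\rm loc}(\Om)\cap L^{p^*}(\Om)$ be positive in $\Om$, with $(u-k)^+\in X_0$ for all $k>0$. Suppose that $u$ satisfies Definition \ref{def}, except possibly for the requirement $u\in X_0$. Then $u\in L^\infty(\R)$, and Theorem \ref{thm2} holds for $u$.
\end{Theorem}

Finally, let $G(x,t)=\int_0^tg(x,\xi)\,d\xi$ and
\[
J(u)=\frac1p\|u\|^p-\int_\Om G(x,u)\,dx-\frac12\int_\Om\K[F(\cdot,u)]F(x,u)\,dx .
\]

\begin{Theorem}\label{thm5}
Let $1<p<N/s$ and $0<\mu<N$, let $\Om$ be a $C^{1,1}$ domain, and assume $(\mc F)$ and $(\mc G')$. For $v_0\in X_0$ the following are equivalent:
\begin{itemize}
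\item[(i)] $J(v_0+v)\ge J(v_0)$ for all $v\in X_0$ with $\|v\|$ small enough;
\item[(ii)] $J(v_0+v)\ge J(v_0)$ for all $v\in X_0\cap C^0_d(\overline\Om)$ with $|v/d^s|_\infty$ small enough.
\end{itemize}
\end{Theorem}

The proofs in \cite{A,BT} treat $\K[F(\cdot,u)]$ as a fixed coefficient in $L^{2N/\mu}$, and this is why they need $r>p$. We instead split the potential at a level which moves with the level $k$ of the test function $(|u|-k)^+$. The part generated below $k$ is at most $Ck^\kappa$, so it acts like a local critical term. The part generated above $k$ has degree $2r$, and $2r>p^*$ for every $\mu<N$. For Theorem \ref{thm3}(i) and (ii), we construct radial solutions of equations with a local right-hand side, and turn them into solutions of a Choquard equation by a fixed point argument.

Below, $c$ and $C$ are positive constants which may change from line to line. Section 3 contains preliminary results and Section 4 the level set estimates. Theorems \ref{thm1}, \ref{thm2} and \ref{thm4} are proved in Section 5, Theorem \ref{thm3} in Section 6, and Theorem \ref{thm5} in Section 7.

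\section{Preliminary results}
We first recall the sharp Hardy--Littlewood--Sobolev inequality and the boundary regularity theorem of Iannizzotto and Mosconi.

\begin{Proposition}[\cite{Lieb}]\label{HLS}
For $h_1,h_2\in L^{p^*/r}(\R)$, where $p^*/r=\frac{2N}{2N-\mu}$, we have
\[
\int_{\R}\K[h_1]h_2\,dx\le C_\mu|h_1|_{p^*/r}|h_2|_{p^*/r}.
\]
If $p=2$, then $U=(1+|x|^2)^{-(N-2s)/2}$ satisfies both $D(U)=C_\mu|U|_{p^*}^{2r}$ and $\|U\|^2=S|U|_{p^*}^2$.
\end{Proposition}

The map $w\mapsto|w|^r$ is uniformly continuous from bounded subsets of $L^{p^*}$ into $L^{p^*/r}$. Hence $\mc N$ is uniformly continuous on bounded subsets of $L^{p^*}$.

\begin{Proposition}[{\cite[Theorems 1.1 and 2.7]{IM}}]\label{bdry}
Let $p>1$ and let $\Om$ be a bounded $C^{1,1}$ domain. There are $\alpha\in(0,s)$ and $C$, depending on $N,s,p,\Om$, such that if $u\in X_0$ solves $\fpl u=h\in L^\infty(\Om)$, then
\[
\|u\|_{C^s(\R)}+\|u\|_{C^{0,\alpha}_d(\overline\Om)}\le C|h|_\infty^{1/(p-1)} .
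\]
\end{Proposition}

The next two lemmas are forms of classical arguments of Hedberg \cite{H} and Stampacchia \cite{St}.

\begin{Lemma}\label{hedberg}
If $z\in L^{p^*}(\R)$ and $0\le z\le k$, then $\K[z^r]\le Ck^\kappa\big(\int z^{p^*}dx\big)^{\frac{N-\mu}N}$ in $\R$, with $C=C(N,\mu)$.
\end{Lemma}
\begin{proof}
Let $m=\int z^{p^*}dx>0$. Use $z\le k$ on $\{|x-y|<\rho\}$, and H\"older's inequality with exponents $p^*/r$ and $2N/\mu$ on the complement. This gives
\[
\K[z^r](x)\le Ck^r\rho^{N-\mu}+Cm^{1-\frac\mu{2N}}\rho^{-\mu/2}.
\]
Now take $\rho^N=mk^{-p^*}$.
\end{proof}

\begin{Lemma}\label{stamp}
Let $0\le v\in L^{p^*}(\R)$, $k_0>0$ and $A_k=\{v>k\}$. Let $0\le h\in L^q(A_{k_0})$ with $q>N/(sp)$. If $|(v-k)^+|_{p^*}^p\le\int h\,(v-k)^+dx$ for all $k\ge k_0$, then
\[
|v|_\infty\le k_0+C\Big(|h|_q\,|A_{k_0}|^{\frac{sp}N-\frac1q}\Big)^{\frac1{p-1}},\qquad C=C(N,s,p,q).
\]
\end{Lemma}
\begin{proof}
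H\"older's inequality gives $|(v-k)^+|_{p^*}^{p-1}\le|h|_q|A_k|^{1-1/q-1/p^*}$. Hence, for $l>k\ge k_0$,
\[
|A_l|\le\frac{|h|_q^{p^*/(p-1)}}{(l-k)^{p^*}}\,|A_k|^{1+\delta},\qquad\delta=\frac{p^*}{p-1}\Big(\frac{sp}N-\frac1q\Big)>0 .
\]
By \cite[Lemme 4.1]{St}, this implies $|A_{k_0+\lambda}|=0$ for $\lambda^{p^*}=2^{p^*(1+\delta)/\delta}|h|_q^{p^*/(p-1)}|A_{k_0}|^\delta$.
\end{proof}

\section{Technical results}
For $0\le v\in L^{p^*}(\R)$ and $k>0$ we write
\[
v_k=v\,\chi_{\{v>k\}},\qquad w_k=(v-k)^+,\qquad T(k)=\int v_k^{p^*}dx .
\]
Since $v_{2k}\le2w_k$, we have
\begin{equation}\label{T2k}
T(2k)^{p/p^*}\le2^pS^{-1}\|w_k\|^p\qquad\text{whenever }w_k\in D^{s,p}.
\end{equation}
Unless stated otherwise, constants in this section depend only on $N,s,p,\mu,a,b$.

\begin{Definition}
Let $R>0$ and $L\ge0$. We say that $v\in DG(R,L)$ if, for all $k\ge R$, we have $w_k\in D^{s,p}$ and
\begin{equation}\label{DG}
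\|w_k\|^p\le\int_{\{v>k\}}\Big(av^{p^*-1}+\big(L+b\,\K[v_R^r]\big)v^{r-1}\Big)w_k\,dx .
\end{equation}
\end{Definition}

\begin{Lemma}\label{level}
Let $u$ be as in Theorem \ref{thm2} or Theorem \ref{thm4}. Then $|u|\in DG\big(R,CR^\kappa M^{\frac{N-\mu}N}\big)$ for every $R\ge t_0$.
\end{Lemma}
\begin{proof}
Put $v=|u|$, $\bar v=\max\{t_0,v\}\chi_\Om$, and $Q=av^{p^*-1}+b\,\K[\bar v^r]v^{r-1}$ on $\{v>t_0\}$. By mollification, \eqref{weak} holds for all bounded $\phi\in X_0$ with compact support in $\Om$.

Let $k\ge t_0$ and $w=(u-k)^+$. Choose $\psi_n\in C_c^\infty(\Om)$ with $\psi_n\to w$ in $X_0$ and a.e. The functions $\phi_n=\min\{\psi_n^+,w\}$ are admissible in \eqref{weak} and converge weakly to $w$ in $X_0$. By $(\mc F)$ and $(\mc G)$, $\ld u,\phi_n\rd\le\int Qw\,dx$. If $u\in X_0$, we may pass to the limit and obtain
\[
\ld u,(u-k)^+\rd\le\int Q\,(u-k)^+dx .
\]
The same holds in the setting of Theorem \ref{thm4}. Indeed, there
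\[
|u(x)-u(y)|\le2|w_{k/2}(x)-w_{k/2}(y)|\qquad\text{whenever }\max\{u(x),u(y)\}>k.
\]
So $\ld u,\cdot\rd$ is a bounded linear functional on the closed subspace of $X_0$ of functions vanishing on $\{u\le k\}$.

In the same way $-\ld u,(-u-k)^+\rd\le\int Q\,(-u-k)^+dx$. The function $\phi=(u-k)^+-(-u-k)^+$ is a nondecreasing $1$-Lipschitz function of $u$, and $|\phi|=w_k$. Therefore
\[
\|w_k\|^p\le\|\phi\|^p\le\ld u,\phi\rd\le\int Qw_k\,dx .
\]
Finally $\bar v^r\le\min\{\bar v,R\}^r+v_R^r$, and we apply Lemma \ref{hedberg} to $\min\{\bar v,R\}$.
\end{proof}

\begin{Lemma}\label{shift}
Let $v\in DG(R,L)$, $l\ge R$ and $L_l=L+Cl^\kappa T(R)^{\frac{N-\mu}N}$, with a suitable constant $C$. Then $v\in DG(l,L_l)$, and
\begin{equation}\label{key}
\|w_k\|^p\le\mc N(v_l)+L_l\,k^{-\kappa}\,T(k)\qquad\text{for all }k\ge l .
\end{equation}
\end{Lemma}
\begin{proof}
The first assertion is Lemma \ref{hedberg} applied to $v\chi_{\{R<v\le l\}}$. For the second, use $w_k\le v_k\le v_l$ and $\int v_k^r\,dx\le k^{-\kappa}T(k)$ in the inequality defining $DG(l,L_l)$.
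\end{proof}

\begin{Proposition}\label{small}
There are $\e_0\in(0,1]$ and $C$ such that, if $v\in DG(R,L)$ and $T(R)\le\e_0$, then
\[
|v|_\infty\le C\Big(R+\big(L\,T(R)^{sp/N}\big)^{1/\kappa}\Big).
\]
\end{Proposition}
\begin{proof}
Let $T_0=T(R)\le1$; we may assume $T_0>0$. For $k\ge R$ we have $\mc N(v_k)\le(a+bC_\mu)T(k)$, because $2r>p^*$. So \eqref{T2k} and \eqref{key} with $l=k$ give
\[
T(2k)^{p/p^*}\le C_1(1+Lk^{-\kappa})\,T(k).
\]
In terms of $y(k)=T(k)/T_0\le 1$, this reads $y(2k)^{p/p^*}\le C_1(1+Lk^{-\kappa})T_0^{sp/N}y(k)$. Choose $\e_0$ with $C_1\e_0^{sp/N}\le\frac14$, and put
\[
k_0=\max\Big\{R,\big(4C_1LT_0^{sp/N}\big)^{1/\kappa}\Big\},\qquad\beta=\frac{p^*}p>1 .
\]
Then $y(2k)\le(y(k)/2)^\beta$ for $k\ge k_0$. By induction, $T(2^jk_0)\le2^{-\beta^j}T_0$ for $j\ge1$.

Summing over the layers $\{2^jk_0<v\le2^{j+1}k_0\}$, we obtain for every $m\ge p^*$
\begin{equation}\label{Lm}
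\int v_{k_0}^m\,dx\le\sum_{j\ge0}(2^{j+1}k_0)^{m-p^*}T(2^jk_0)\le C_m\,k_0^{m-p^*}T_0 .
\end{equation}
Applying Lemma \ref{hedberg} on each layer and on $\{R<v\le k_0\}$, we also get
\[
\K[v_R^r]\le Ck_0^\kappa+C\sum_{j\ge0}(2^{j+1}k_0)^\kappa\,T(2^jk_0)^{\frac{N-\mu}N}\le Ck_0^\kappa .
\]
Moreover $L\le CT_0^{-sp/N}k_0^\kappa$, and $k_0^\kappa v^{r-1}\le v^{p^*-1}$ on $\{v>k_0\}$. Hence \eqref{DG} shows that the hypothesis of Lemma \ref{stamp} holds with $h=CT_0^{-sp/N}v_{k_0}^{p^*-1}$. Take $q=2N/(sp)$. By \eqref{Lm} with $m=q(p^*-1)$, and by Chebyshev's inequality,
\[
|h|_q\le CT_0^{-sp/N}k_0^{p^*-1}\big(k_0^{-p^*}T_0\big)^{1/q},\qquad|A_{k_0}|\le k_0^{-p^*}T_0 .
\]
So $|h|_q|A_{k_0}|^{\frac{sp}N-\frac1q}\le Ck_0^{p-1}$, and Lemma \ref{stamp} gives $|v|_\infty\le Ck_0$.
\end{proof}

\begin{Proposition}\label{large}
Let $v\in DG(R,L)$ and $T(R)\le\Lambda$. Suppose that, for some $\theta<1$,
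\begin{equation}\label{theta}
\mc N(w_k)\le\theta\|w_k\|^p\qquad\text{for all }k\ge R .
\end{equation}
Then $|v|_\infty\le C(R+L^{1/\kappa})$, where $C$ depends also on $\Lambda$ and $\theta$.
\end{Proposition}
\begin{proof}
In this proof constants may depend on $\Lambda$ and $\theta$. Let $R_1=\max\{R,L^{1/\kappa}\}$ and let $n\ge2$ be an integer. Among the levels $l=n^{2j}R_1$ with $0\le j<n$, there is one such that $T(l)-T(n^2l)\le\Lambda/n$. Put $k=nl$. Then
\[
0\le v_l-w_k\le v\,\chi_{\{l<v\le n^2l\}}+\tfrac1n\,v_{n^2l},
\]
so that $|v_l-w_k|_{p^*}^{p^*}\le2\Lambda/n$. Since $L_l\le Cl^\kappa$, inequality \eqref{key} and the uniform continuity of $\mc N$ give
\[
\|w_k\|^p\le\mc N(v_l)+Cn^{-\kappa}\le\mc N(w_k)+\delta_n ,
\]
where $\delta_n\to0$ and $\delta_n$ does not depend on $v,R,L$. By \eqref{theta}, $\|w_k\|^p\le\delta_n/(1-\theta)$.

In view of \eqref{T2k}, we can fix $n$, independently of $v,R,L$, so that $T(2k)\le\e_0$. By Lemma \ref{shift}, $v\in DG(2k,Ck^\kappa)$. Proposition \ref{small} now gives $|v|_\infty\le Ck\le Cn^{2n}R_1$.
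\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm4}}
Throughout this section $v=|u|$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}.}
Choose $R\ge t_0$ with $T(R)\le\e_0$. By Lemma \ref{level} and Proposition \ref{small}, $u$ is bounded. Under $(\mc G')$ the right-hand side of $(P)$ is then bounded, so \eqref{weak} extends to all $\phi\in X_0$ and Proposition \ref{bdry} applies. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}
If $T\le\e_0$, then \eqref{main} follows from Lemma \ref{level} and Proposition \ref{small}. If $T>\e_0$, it suffices to prove $|u|_\infty\le CR(1+M^{(N-\mu)/N})^{1/\kappa}$. This follows from Lemma \ref{level} and Proposition \ref{large} at the level $2R$, once we have bounded $T(2R)$ and checked \eqref{theta}.

In case (a) we have $T(2R)\le\tau$, and $|w_k|_{p^*}^{p^*}\le\tau$ for $k\ge R$. Hence, by \eqref{tau},
\[
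\mc N(w_k)\le\Big(a\tau^{\frac{sp}N}+bC_\mu\tau^{\frac{N-\mu+sp}N}\Big)|w_k|_{p^*}^p\le(\tau/\tau_*)^{\frac{sp}N}\|w_k\|^p .
\]

In case (b) we have $\|w_R\|^p\le Ne/s$, so \eqref{T2k} bounds $T(2R)$. Let $k\ge R$ with $w_k\ne0$, and note that $\mc E(w_k)\le\mc E(w_R)\le e$. Choose $t>0$ with $\|tw_k\|^p=\mc N(tw_k)$. Then $e_*\le\mc E(tw_k)\le\max\{1,t\}^{2r}e$, so $t\ge(e_*/e)^{1/(2r)}>1$. Consequently
\[
\mc N(w_k)\le t^{-p^*}\mc N(tw_k)=t^{p-p^*}\|w_k\|^p\le(e/e_*)^{\frac{p^*-p}{2r}}\|w_k\|^p ,
\]
which is \eqref{theta}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm4}.}
The proofs of boundedness and of \eqref{main} use the equation only through Lemma \ref{level}, which covers this case. \qed

\begin{Remark}
Propositions \ref{small} and \ref{large} use only the Sobolev inequality for $\|\cdot\|$. They therefore apply also to kernels comparable to $|x-y|^{-N-sp}$ and, with $s=1$ in the exponents, to the $p$-Laplacian and to mixed operators. In an unbounded domain, if $F(\cdot,u)\in L^{p^*/r}$, then Lemma \ref{hedberg} with $z=|F(\cdot,u)|^{1/r}\chi_{\{|u|\le R\}}$ still gives $|u|\in DG(R,L)$ for some finite $L$. In particular, the boundedness result of \cite{A} holds for all $0<\mu<N$.
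\end{Remark}

\section{Proof of Theorem \ref{thm3}}
Until the proof of part (iii) we take $\Om=B$, and constants depend only on $N,s,p,\mu$. We identify radial functions with their profiles. Let $\eta(t)=\min\{1,(2-t)^+\}$ and $q_0=p^*/(p^*-1)$.

We call a finite or countable sum $h(x,t)=\sum_nh_n(x)\eta_n(t)$ \emph{admissible} if:
\begin{itemize}
\item each $\eta_n:\mathbb R\to[0,1]$ is continuous;
\item each $h_n\ge0$ is continuous, radial and nonincreasing on $\overline B$, and $\bar h=\sum_nh_n\in L^{q_0}(B)$;
\item outside any neighbourhood of the origin, only finitely many $h_n$ are nonzero.
\end{itemize}
For such $h$ put
\[
I(w)=\frac1p\|w\|^p-\int_B\int_0^{w(x)}h(x,t)\,dt\,dx,\qquad w\in X_0 .
\]
Our building block is
\[
h_{H,\ell}(x,t)=H^{p-1}\ell^{-sp}\,\eta(|x|/\ell)\,\eta(t/H),\qquad H>0,\quad 0<\ell\le\tfrac13 .
\]
If $\ell=(\e/H)^{p^*/N}$, a direct computation gives
\begin{equation}\label{block}
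H^{p-1}\ell^{-sp}=\e^{p-p^*}H^{p^*-1},\qquad\big|H^{p-1}\ell^{-sp}\eta(|\cdot|/\ell)\big|_{q_0}=C\e^{p-1}.
\end{equation}

\begin{Lemma}\label{radial}
Let $h$ be admissible. Then $I$ has a nonnegative, radial, nonincreasing minimizer $u$, which solves $\fpl u=h(x,u)$ in $B$. Moreover:
\begin{itemize}
\item[(a)] if $u\ne0$, then $u$ is positive and strictly decreasing for $0<|x|<1$;
\item[(b)] there is $c_0\in(0,1]$, independent of $h,H,\ell$, such that $h\ge h_{H,\ell}$ implies $u\ge c_0H$ in $B_{2\ell}$.
\end{itemize}
\end{Lemma}
\begin{proof}
Since $0\le h\le\bar h\in L^{q_0}$, the functional $I$ is coercive, weakly lower semicontinuous and G\^ateaux differentiable. It does not increase when $w$ is replaced by the symmetric decreasing rearrangement of $|w|$. This follows from the fractional P\'olya--Szeg\H o inequality \cite{AL} and the Hardy--Littlewood rearrangement inequality. The first assertion follows.

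(a) Suppose that $u$ equals a constant $m$ on an annulus $\{\rho_1<|x|<\rho_2\}\subset B$, with $\rho_1>0$. On this annulus the equation reads
\[
\frac12h(x,m)=\int_{|y|>\rho_2}\frac{(m-u(y))^{p-1}}{|x-y|^{N+sp}}\,dy-\int_{|y|<\rho_1}\frac{(u(y)-m)^{p-1}}{|x-y|^{N+sp}}\,dy .
\]
Unless it vanishes, the first integral is radial and strictly subharmonic in $B_{\rho_2}$, hence strictly increasing in $|x|$. Unless it vanishes, the second is strictly decreasing for $|x|>\rho_1$. They do not both vanish, since $u$ is not constant in $\R$. So the right-hand side is strictly increasing in $|x|$, while the left-hand side is nonincreasing. This contradiction proves (a).

(b) Let $\varphi$ solve $\fpl\varphi=\eta(|x|)$ in $B_3$, with $\varphi=0$ outside $B_3$. By (a) and scaling, $\varphi$ is positive and radially decreasing. By Proposition \ref{bdry} it is bounded. Put $\delta=\min\{1,1/|\varphi|_\infty\}$ and $z=\delta H\varphi(\cdot/\ell)\le H$. On $\{z>u\}$ we have $u<H$, and hence
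\[
h(x,u)\ge H^{p-1}\ell^{-sp}\eta(|x|/\ell)\ge\fpl z .
\]
Thus $\ld z,(z-u)^+\rd-\ld u,(z-u)^+\rd\le0$. The strict monotonicity of $t\mapsto|t|^{p-2}t$ gives $(z-u)^+=0$. Take $c_0=\delta\varphi(2)$.
\end{proof}

For $u\ne0$ as in the lemma and $t\ge0$, let $\rho(t)$ be the radius of the ball $\{u>t\}$. By (a), $\rho$ is continuous, $\rho(0)=1$, and $\rho(u(x))=|x|$ for $0<|x|<1$. Put
\[
\tilde h(t)=h(\rho(t),t),\qquad\Psi(x)=\int_0^{u(x)}\tilde h(t)\,dt ,
\]
so that $\fpl u=\tilde h(u)$. The next lemma turns $u$ into a solution of a Choquard equation.

\begin{Lemma}\label{realize}
Assume that $h(x,0)=0$ on $\partial B$ and that $\Psi\not\equiv0$. Assume also that either $h$ is a finite sum or $u$ is unbounded. Then there is a continuous $f\ge0$, vanishing for $t\le0$, such that $V=\K[F(u)]$ satisfies
\begin{equation}\label{fV}
f(t)=\frac{\tilde h(t)}{V(\rho(t))}\qquad\text{for }t\ge0.
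\end{equation}
In particular $\fpl u=\K[F(u)]f(u)$ in $B$. Moreover, for $0<\sigma<1$ and $0<|x|\le1$,
\begin{equation}\label{Vlow}
V(x)\ge c\,\min\{1,(\sigma/|x|)^\mu\}\,\big(\sigma^{N-\mu}\Psi(\sigma)\big)^{1/2}.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\mc C\subset L^1(B)$ be the closed convex set of nonnegative, radial, nonincreasing functions with integral $1$. For $\Phi\in\mc C$ put
\[
W_\Phi(\sigma)=\int_B\frac{\Phi(y)}{(\sigma+|y|)^\mu}\,dy .
\]
Then $W_\Phi$ is nonincreasing, $\sigma^\mu W_\Phi(\sigma)$ is nondecreasing, and $W_\Phi(\sigma)\ge c\,\sigma^{N-\mu}\Phi(\sigma)$. For $0<|x|\le1$ we have
\begin{equation}\label{W}
2^{-\mu}\le W_\Phi(|x|)\le\K[\Phi](x)\le CW_\Phi(|x|)\le C|x|^{-\mu}.
\end{equation}
Only the third inequality needs comment. Where $|x-y|\ge|x|/2$ we have $|x|+|y|\le5|x-y|$. The remaining region contributes at most $C|x|^{N-\mu}\Phi(|x|/2)\le CW_\Phi(|x|/2)\le CW_\Phi(|x|)$. Since $\Phi(y)\le C|y|^{-N}$ on $\mc C$, the quantity $\K[\Phi](x)$ is jointly continuous in $\Phi\in\mc C$ and $x\ne0$.

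Define
\[
\mc A\Phi(x)=\int_0^{u(x)}\frac{\tilde h(t)}{\K[\Phi](\rho(t))}\,dt .
\]
This function is radial and nonincreasing. For $t<u(x)$ we have $\rho(t)\ge|x|$. Hence $\Psi\le\bar hu\in L^1(B)$ and, by \eqref{W},
\begin{equation}\label{A}
c\,|x|^\mu\Psi(x)\le\frac{\Psi(x)}{CW_\Phi(|x|)}\le\mc A\Phi(x)\le2^\mu\Psi(x).
\end{equation}
By dominated convergence, $\mc A:\mc C\to L^1(B)$ is continuous. By Helly's selection theorem and \eqref{A}, its range is relatively compact. Also $\int\mc A\Phi\,dx$ is bounded away from zero. Schauder's theorem, applied to $\Phi\mapsto\mc A\Phi/\int\mc A\Phi\,dx$, gives $\Phi\in\mc C$ and $\lambda>0$ with $\mc A\Phi=\lambda^2\Phi$.

For $t\ge0$ set
\[
f(t)=\frac{\tilde h(t)}{\lambda\,\K[\Phi](\rho(t))}.
\]
Then $F(u)=\lambda^{-1}\mc A\Phi=\lambda\Phi$, so $V=\lambda\K[\Phi]$ and \eqref{fV} holds. If $u$ is unbounded, then $\rho>0$. If $h$ is a finite sum, then $u$ and $\Phi$ are bounded, so $V$ is continuous at the origin too. In both cases $f$ is continuous, and $f(0)=0$.

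Finally, $W=\lambda W_\Phi$ satisfies, by \eqref{A},
\[
W(\sigma)\ge c\,\sigma^{N-\mu}\lambda^{-1}\mc A\Phi(\sigma)\ge c\,\sigma^{N-\mu}\,\frac{\Psi(\sigma)}{W(\sigma)} .
\]
Together with $V(x)\ge W(|x|)\ge\min\{1,(\sigma/|x|)^\mu\}W(\sigma)$, this proves \eqref{Vlow}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm3}(i).}
We construct a plateau of height about $P$ carrying a thin spike of height about $H$. Fix a continuous $\zeta:\mathbb R\to[0,1]$ which is positive exactly on $(1,3)$, and let $\Theta(t)=\int_0^t\zeta$. For $P$ large and $\e\in(0,1]$ define
\begin{equation}\label{H}
H=\big(\e^{p^*-p}P^r\big)^{1/\kappa}=P\Big((\e^{p^*})^{\frac{sp}N}(P^{p^*})^{\frac{N-\mu}N}\Big)^{1/\kappa},\qquad\ell=(\e/H)^{p^*/N},
\end{equation}
and
\[
h(x,t)=P^{2r-1}\zeta(t/P)+h_{H,\ell}(x,t).
\]
If $H<P$ we omit the second term. If $H\ge P$, then $\ell\le1/3$ for large $P$. Let $u$ be given by Lemma \ref{radial}.

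\smallskip
\noindent\textbf{Claim:} $u(1/2)\ge2P$ for $P$ large, uniformly in $\e$.

Put $m=\Theta(3)|B_{1/2}|+\Theta(2)|B\setminus B_{1/2}|$. Since $m<\Theta(3)|B|$, we can fix $0\le\psi\in C_c^\infty(B)$ with $\int\Theta(\psi)\,dx>m$. If $u(1/2)<2P$, then $\int\Theta(u/P)\,dx\le m$. Using \eqref{block}, we get
\[
-C-mP^{2r}\le\frac1p\|u\|^p-C\|u\|-mP^{2r}\le I(u)\le I(P\psi)\le CP^p-P^{2r}\int\Theta(\psi)\,dx .
\]
This is false for large $P$, because $2r>p$. The Claim follows.

\smallskip
By the Claim, $\Psi(1/2)\ge\Theta(2)P^{2r}$. So Lemma \ref{realize} applies and gives $f$ with $V\ge cP^r$ on $\overline B$. If $h_{H,\ell}(\rho(t),t)\ne0$, then $t<2H$ and $\rho(t)<2\ell$, and the latter forces $t\ge c_0H$ by Lemma \ref{radial}(b). By \eqref{block} and \eqref{H}, $h_{H,\ell}\le P^rH^{r-1}$. Hence \eqref{fV} yields, for $t>0$,
\[
f(t)\le CP^{r-1}\chi_{(P,3P)}(t)+CH^{r-1}\chi_{[c_0H,2H]}(t)\le C_2\,t^{r-1}.
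\]

Testing the equation with $(u-3P)^+$ and using \eqref{block}, we get $|(u-3P)^+|_{p^*}\le C\e$. Together with the Claim and Lemma \ref{radial}(b), this gives
\[
|u|_{p^*}\le CP,\qquad\int_{\{u>6P\}}u^{p^*}dx\le C\e^{p^*},\qquad|u|_\infty\ge c_0\max\{P,H\}.
\]

It remains to normalize. For $A>0$, the function $Au$ solves $(P)$ with $g=0$ and with $f$ replaced by $A^{p/2-1}f(t/A)$. The latter is at most $C_2A^{p/2-r}t^{r-1}$, which equals $t^{r-1}$ for $A=C_2^{2/(2r-p)}$. Take $P=R/(6A)$ and $\e^{p^*}=c\tau$ with $c$ small. By \eqref{H}, $Au$ has the required properties. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}(ii).}
We superpose infinitely many spikes. Let $\e_n=2^{-n}$ and $\ell_n=(\e_n/H_n)^{p^*/N}$. The numbers $\Lambda_n\ge1$ and then $H_n\ge n$ will be chosen below, subject to $\Lambda_n\ell_n\le1/(3n)$. Put
\[
h(x,t)=\sum_{n\ge1}h_n(x)\,\eta(t/H_n),\qquad h_n(x)=H_n^{p-1}\ell_n^{-sp}\Big[\eta\Big(\frac{|x|}{\ell_n}\Big)+\Lambda_n^{-N}\eta\Big(\frac{|x|}{\Lambda_n\ell_n}\Big)\Big].
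\]
By \eqref{block}, $|h_n|_{q_0}\le C\e_n^{p-1}$, so $h$ is admissible. Let $u$ be given by Lemma \ref{radial}. Testing with $u$ gives $|u|_{p^*}\le C$. Hence $u(x)\le C_3|x|^{-N/p^*}$, with $C_3$ independent of all $H_j$ and $\Lambda_j$. Fix $\Lambda_n$ so that $C_3\Lambda_n^{-N/p^*}\le c_0\e_n/2$. From now on, $c_n$ and $C_n'$ denote positive constants which may depend on $n$, but not on any $H_j$.

Since $h\ge h_{H_n,\ell_n}$, Lemma \ref{radial}(b) and the choice of $\Lambda_n$ give
\[
u(\ell_n)\ge c_0H_n,\qquad u(\Lambda_n\ell_n)\le\tfrac12c_0H_n .
\]
In particular $u$ is unbounded. For $\frac12c_0H_n\le t\le c_0H_n$ we have $\rho(t)\le\Lambda_n\ell_n$, and so $\tilde h(t)\ge c_nH_n^{p^*-1}$. Thus $\Psi(\ell_n)\ge c_nH_n^{p^*}$. Lemma \ref{realize} with $\sigma=\ell_n$ gives $f$ such that
\[
V\ge c_nH_n^\kappa\qquad\text{in }B_{2\Lambda_n\ell_n}.
\]

We also have $h\ge h_{H_n',\Lambda_n\ell_n}$ with $H_n'=\Lambda_n^{-(N-sp)/(p-1)}H_n$. Therefore $u\ge c_nH_n$ in $B_{2\Lambda_n\ell_n}$. So the $n$-th term of $\tilde h(t)$ vanishes unless $\rho(t)<2\Lambda_n\ell_n$ and $c_nH_n\le t\le2H_n$. That term is at most $C_n'H_n^{p^*-1}$. Using \eqref{fV} and $p^*-\kappa=r$, we obtain
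\[
t\,\tilde h(t)\le t^{p^*}\sum_nC_n'\chi_{[c_nH_n,2H_n]}(t),\qquad tf(t)\le t^r\sum_nC_n'\chi_{[c_nH_n,2H_n]}(t).
\]
Now choose $H_n$ so large that, in addition, $\omega(t)\ge2^nC_n'$ for all $t\ge c_nH_n$. Then $f$ and $g=\tilde h$ have the required properties. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}(iii).}
We use the classical device of slightly subcritical ground states, as in \cite{BP}. For $\nu\le1$ close to $1$, let
\[
J_\nu(w)=\frac1p\|w\|^p-\frac a{\nu p^*}\int|w|^{\nu p^*}dx-\frac b{2\nu r}D(|w|^\nu).
\]
This is the functional of $(P)$ with $g(t)=a|t|^{\nu p^*-2}t$ and $F(t)=(b/(\nu r))^{1/2}|t|^{\nu r}$. These satisfy $(\mc F)$ and $(\mc G)$ with $t_0=1$ and $b_1b_2=b$. For $\nu<1$ the nonlinear terms are of class $C^1$, compact, and homogeneous of degrees greater than $p$. Minimization on the Nehari manifold therefore gives a weak solution $u_\nu\ge0$ with
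\[
J_\nu(u_\nu)=\inf_{w\in X_0\setminus\{0\}}\max_{t>0}J_\nu(tw).
\]

For $X>0$ and $Y,Z\ge0$ with $aY+bZ>0$, put
\[
\Gamma(X,Y,Z)=\max_{t>0}\Big(\frac{t^p}pX-\frac{at^{p^*}}{p^*}Y-\frac{bt^{2r}}{2r}Z\Big).
\]
This function is continuous, strictly increasing in $X$, and strictly decreasing in $aY$ and in $Z$. If $X=aY+bZ$, the maximum is attained at $t=1$. By definition,
\begin{equation}\label{estar}
e_*=\inf_{w\in D^{s,p}\setminus\{0\}}\Gamma\big(\|w\|^p,|w|_{p^*}^{p^*},D(w)\big).
\end{equation}
By density, translation and dilation, the infimum may be restricted to $C_c^\infty(\Om)$. Hence $\limsup_{\nu\to1}J_\nu(u_\nu)\le e_*$.

The identity $\|u_\nu\|^p=\mc N(u_\nu^\nu)$ shows that $\|u_\nu\|$ is bounded away from zero. It also gives $J_\nu(u_\nu)\ge(\frac1p-\frac1{\nu p^*})\|u_\nu\|^p$, so $\|u_\nu\|$ is bounded. Along a sequence $\nu\to1$ we may thus assume
\[
\|u_\nu\|^p\to X>0,\quad|u_\nu|_{p^*}^{p^*}\to Y,\quad D(u_\nu)\to Z,\quad|u_\nu^\nu|_{p^*}^{p^*}\to Y_0,\quad D(u_\nu^\nu)\to Z_0 .
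\]
Then $X=aY_0+bZ_0$. Since $t^\nu\le t+1-\nu$ for $t\ge0$ and $\Om$ is bounded, $Y_0\le Y$ and $Z_0\le Z$. By \eqref{estar},
\[
e_*\le\Gamma(X,Y,Z)\le\Gamma(X,Y_0,Z_0)=\lim J_\nu(u_\nu)\le e_* .
\]
It follows that $aY=aY_0$ and $Z=Z_0$. So $X=aY+bZ$, and $\mc E(u_\nu)\to\Gamma(X,Y,Z)=e_*$.

Suppose that $|u_\nu|_\infty$ stays bounded along a subsequence. Along a further subsequence, $u_\nu\to u$ weakly in $X_0$ and strongly in $L^{p^*}$. Thus $|u|_{p^*}^{p^*}=Y$, $D(u)=Z$, $u\ne0$ and $\|u\|^p\le X$. By \eqref{estar}, $\|u\|^p=X$. So $u$ minimizes $J_1$ on its Nehari manifold in $D^{s,p}$. As $r>1$, $J_1$ is of class $C^1$, and $u$ solves \eqref{limit} in all of $\R$. Test this equation with a nonzero $0\le\phi\in C_c^\infty(\R\setminus\overline\Om)$. The right-hand side gives zero, whereas
\[
\ld u,\phi\rd=-2\iint\frac{u(y)^{p-1}\phi(x)}{|x-y|^{N+sp}}\,dxdy<0 .
\]
This contradiction shows that $|u_\nu|_\infty\to\infty$.

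Finally let $p=2$. We have $X\ge SY^{2/p^*}$ and $Z\le C_\mu Y^{2r/p^*}$, and in particular $Y>0$. Apply \eqref{estar} to a multiple of the function $U$ of Proposition \ref{HLS}:
\[
e_*\le\Gamma\big(SY^{2/p^*},Y,C_\mu Y^{2r/p^*}\big)\le\Gamma(X,Y,Z)=e_* .
\]
Hence $X=SY^{2/p^*}$ and $Z=C_\mu Y^{2r/p^*}$. The identity $X=aY+bZ$ then says that $Y$ solves \eqref{tau}, that is, $Y=\tau_*$. \qed

\section{Applications}
We now prove Theorem \ref{thm5}. The device of minimizing over balls of a Lebesgue space comes from \cite{BIU,IMS}. Since $(\mc G)$ is one-sided, Theorem \ref{thm2} gives a bound which does not depend on the resulting Lagrange multiplier.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm5}: (i) implies (ii).}
Suppose that $v_n\in X_0$, $|v_n/d^s|_\infty\to0$ and $J(v_0+v_n)<J(v_0)$. The last two terms of $J$ are continuous on $L^{p^*}(\Om)$, so $\limsup\|v_0+v_n\|\le\|v_0\|$. Hence $v_n\rightharpoonup0$ in $X_0$, and uniform convexity gives $\|v_n\|\to0$. This contradicts (i). \qed

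\medskip
\noindent\textbf{Proof of Theorem \ref{thm5}: (ii) implies (i).}
By dominated convergence and Proposition \ref{HLS}, $J$ is differentiable at $v_0$ in the directions of $C_c^\infty(\Om)$. So $v_0$ is a weak solution of $(P)$. By Theorem \ref{thm1}, $v_0\in C^{0,\alpha}_d(\overline\Om)$ and $\fpl v_0\in L^\infty(\Om)$.

Suppose that (i) fails. Then there are $z_n\in X_0$ with $J(z_n)<J(v_0)$ and $0<\e_n:=|z_n-v_0|_{p^*}\to0$. Let $J^m$ be the functional associated with
\[
f_m(x,t)=\eta(|t|/m)f(x,t),\qquad g_m(x,t)=\eta(|t|/m)g(x,t),
\]
and let $F_m$ be the primitive of $f_m$. These functions and their primitives are bounded. So $J^m$ is of class $C^1$, coercive and weakly lower semicontinuous. Since $J^m\to J$ pointwise, we can choose $m=m_n\ge n$ with $J^m(z_n)<J(v_0)$.

Let $u_n$ minimize $J^m$ on $\{u\in X_0:|u-v_0|_{p^*}\le\e_n\}$. Then $J^m(u_n)<J(v_0)$, and there is $\lambda_n\ge0$ such that
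\begin{equation}\label{lagr}
\fpl u_n=g_m(x,u_n)-\lambda_n|u_n-v_0|^{p^*-2}(u_n-v_0)+\K[F_m(\cdot,u_n)]f_m(x,u_n).
\end{equation}
Enlarge $t_0$ so that $t_0\ge|v_0|_\infty$. Then $t(t-v_0(x))\ge0$ for $|t|\ge t_0$. Hence \eqref{lagr} is a problem of type $(P)$ which satisfies $(\mc F)$ and $(\mc G)$ with constants independent of $n$. Moreover
\[
\int_{\{|u_n|>2t_0\}}|u_n|^{p^*}dx\le(2\e_n)^{p^*}\to0 .
\]
Theorem \ref{thm2} with $R=2t_0$ gives $|u_n|_\infty\le C$ for large $n$. In particular $J(u_n)=J^m(u_n)<J(v_0)$ for large $n$, and
\[
\fpl u_n-\fpl v_0+\lambda_n|u_n-v_0|^{p^*-2}(u_n-v_0)=\xi_n\qquad\text{with }|\xi_n|_\infty\le C_0 ,
\]
where $C_0>0$ does not depend on $n$.

If $\lambda_n>0$, define $k>0$ by $\lambda_nk^{p^*-1}=C_0$ and test with $\phi=(u_n-v_0-k)^+$. By monotonicity, $\ld u_n,\phi\rd\ge\ld v_0,\phi\rd$. Therefore
\[
\int_{\{\phi>0\}}\big(\lambda_n(u_n-v_0)^{p^*-1}-C_0\big)\phi\,dx\le0,
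\]
which forces $\phi=0$. Similarly $v_0-u_n\le k$. Thus $\lambda_n|u_n-v_0|^{p^*-1}\le C_0$ in all cases, and $\fpl u_n$ is bounded in $L^\infty(\Om)$.

By Proposition \ref{bdry}, $(u_n)$ is bounded in $C^{0,\alpha}_d(\overline\Om)$, which embeds compactly into $C^0_d(\overline\Om)$. Since $u_n\to v_0$ in $L^{p^*}$, we get $u_n\to v_0$ in $C^0_d(\overline\Om)$. As $J(u_n)<J(v_0)$, this contradicts (ii). \qed

\end{document}
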